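\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\newcommand{\Tm}{T_{\mathrm{max}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Local sensing and porous medium diffusion]{Global solutions to a chemotaxis model with local sensing and porous medium diffusion in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite time blowup is excluded for the system $\partial_t u=\Delta(u^m\gamma(v))$, $\partial_t v=\Delta v-v+u$ for every $m>1$ and in every dimension $N\ge2$, which removes the restriction $m>N/2$ of earlier work. The motility $\gamma$ may be non-decreasing with arbitrary growth, bounded with subexponential decay, or non-increasing with exponential decay. Solutions are bounded for $\gamma(s)=s^{-k}$ when $(N-2)k<mN$, and may blow up in infinite time for $\gamma(s)=e^{-\chi s}$. The proofs use comparison arguments in which the motility is frozen at the running maximum of the signal.
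\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In a bounded domain $\Omega\subset\mathbb{R}^N$, $N\ge2$, with smooth boundary and outer unit normal $\mathbf{n}$, we study the problem
\begin{subequations}\label{ks}
\begin{align}
&\partial_t u=\Delta\big(u^m\gamma(v)\big), && (t,x)\in(0,\infty)\times\Omega, \label{ks1}\\
&\partial_t v=\Delta v-v+u, && (t,x)\in(0,\infty)\times\Omega, \label{ks2}\\
&\nabla\big(u^m\gamma(v)\big)\cdot\mathbf{n}=\nabla v\cdot\mathbf{n}=0, && (t,x)\in(0,\infty)\times\partial\Omega,\\
&(u,v)(0)=(u^{in},v^{in}), && x\in\Omega,
\end{align}
\end{subequations}
where throughout
\begin{equation}\label{A0}
m>1,\qquad \gamma\in C^3((0,\infty)),\qquad \gamma>0.
\end{equation}
A relaxation time $\tau>0$ in front of $\partial_tv$ can be scaled out. This multiplies $\gamma$ by $\tau$ and affects none of our assumptions.

The unknowns are a cell density $u$ and the concentration $v$ of a signal emitted by the cells. For $m=1$, \eqref{ks} is the local sensing model of Keller \& Segel \cite{KS1971}, also used to describe stripe formation in bacteria \cite{Liu2011}. For $m>1$, crowding makes the cells move faster. The flux in \eqref{ks1} is
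\begin{equation*}
-mu^{m-1}\gamma(v)\nabla u-u^m\gamma'(v)\nabla v,
\end{equation*}
so the ratio of sensitivity to diffusivity is linear in $u$, however large $m$ is. For Keller--Segel systems whose coefficients depend on $u$ alone, such a ratio is supercritical when $N\ge3$, and finite time blowup occurs \cite{CiSt2012}. Global solvability of \eqref{ks} must therefore come from its particular structure.

For $m=1$ this structure is well understood. Fujie \& Jiang \cite{FuJi2020,FuJi2021} observed that a potential of $u$ solves a scalar equation with a comparison principle. Their method yields global classical solutions in all dimensions when $\limsup_{s\to\infty}\gamma(s)<1$, see \cite{FuSe2022a,JLZ2022,XiJi2022}. These solutions are bounded for $\gamma(s)=s^{-k}$ if $(N-2)k<N$ \cite{FuSe2022b,JLZ2022}, and can be unbounded for $\gamma(s)=e^{-\chi s}$ \cite{FuJi2021,FuSe2022a}. Motilities that are large at infinity were treated by Jiang \& Lauren\c{c}ot, first with an elliptic equation for the signal \cite{JiLa2023} and then in the fully parabolic case \cite{JiLa2024}.

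Much less is known for $m>1$. The closest work is that of Winkler \cite{Wink2020}, who considered convex domains and motilities modelled on
\begin{equation}\label{proto}
\gamma(s)=a+b(s+d)^{-k},\qquad a,d,k\ge0,\quad b>0.
\end{equation}
Under conditions that include $m>N/2$, he constructed global weak solutions that are locally bounded, and he proved their boundedness under a restriction on $k$. A planar variant with a nutrient is studied in \cite{XuWa2021}. As far as we know, it has remained open whether finite time blowup can occur for $1<m\le N/2$, even for the motilities \eqref{proto}, and the same goes for the exponential motility when $N\ge3$. We show that it cannot.

\begin{theorem}\label{thm1}
Assume \eqref{A0} and one of the following:
\begin{itemize}
\item[(a)] $\gamma$ is non-decreasing;
\item[(b)] $\limsup_{s\to\infty}\gamma(s)<\infty$, and $\liminf_{s\to\infty}e^{\chi s}\gamma(s)>0$ for every $\chi>0$;
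\item[(c)] $\gamma$ is non-increasing, and $\limsup_{s\to\infty}e^{\chi s}\gamma(s)>0$ for some $\chi>0$.
\end{itemize}
If $u^{in},v^{in}\in W^{1,\infty}(\Omega)$ are positive on $\bar\Omega$, then \eqref{ks} has a unique positive classical solution
\begin{equation*}
u,v\in C\big([0,\infty),W^{1,N+1}(\Omega)\big)\cap C^{1,2}\big((0,\infty)\times\bar\Omega\big).
\end{equation*}
\end{theorem}

No relation between $m$ and $N$ is required, $\Omega$ need not be convex, and the data may be large. Case (b) needs no monotonicity and contains all motilities \eqref{proto}. Case (c) contains $\gamma(s)=e^{-\chi s}$ for every $\chi>0$. We next give bounds that are uniform in time, writing $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

\begin{theorem}\label{thm2}
In Theorem~\ref{thm1}, assume either (a), or (b) with $N=2$, or (b) with $N\ge3$ and
\begin{equation}\label{Ak}
\liminf_{s\to\infty}s^k\gamma(s)>0\quad\text{for some}\quad 0\le k<\frac{mN}{N-2}.
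\end{equation}
Then
\begin{equation}\label{ub}
\sup_{t>0}\big(\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}}\big)<\infty.
\end{equation}
\end{theorem}

Setting $m=1$ in \eqref{Ak} formally gives the range of \cite{FuSe2022b,JLZ2022}. Our bounds do not involve the minimum of $u^{in}$, so they extend to the degenerate setting of \cite{Wink2020}.

\begin{corollary}\label{cor3}
Let $\gamma$ and $v^{in}$ be as in Theorem~\ref{thm1}, and let $0\le u^{in}\in W^{1,\infty}(\Omega)$, $u^{in}\not\equiv0$. There are $u\ge0$ and $v$, with $\inf v>0$, such that for all $T>0$
\begin{equation*}
u\in L^\infty((0,T)\times\Omega),\quad u^m\in L^2((0,T),H^1(\Omega)),\quad v\in L^\infty((0,T),W^{1,\infty}(\Omega)),
\end{equation*}
and such that, for all $\phi\in C_c^1([0,\infty)\times\bar\Omega)$,
\begin{align*}
\int_0^\infty\!\!\int_\Omega\big(\nabla(u^m\gamma(v))\cdot\nabla\phi-u\,\partial_t\phi\big)&=\int_\Omega u^{in}\phi(0),\\
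\int_0^\infty\!\!\int_\Omega\big(\nabla v\cdot\nabla\phi+(v-u)\phi-v\,\partial_t\phi\big)&=\int_\Omega v^{in}\phi(0).
\end{align*}
Under the assumptions of Theorem~\ref{thm2} on $\gamma$, this solution satisfies \eqref{ub}.
\end{corollary}

For the exponential motility, aggregation is delayed but not prevented.

\begin{theorem}\label{thm4}
Let $\Omega$ be a ball, $N\ge3$, $m>1$, and $\gamma(s)=e^{-\chi s}$ with $\chi>0$. For every $M>0$ there are smooth positive radial data with $\|u^{in}\|_1=M$ whose global classical solution satisfies
\begin{equation*}
\limsup_{t\to\infty}\|u(t)\|_\infty=\limsup_{t\to\infty}\|v(t)\|_\infty=\infty.
\end{equation*}
\end{theorem}

We do not know whether finite time blowup is possible when $\gamma$ decays faster than every exponential, and we do not claim that \eqref{Ak} is optimal.

\medskip

The guiding idea is taken from \cite{JiLa2023}. One evaluates the motility at the running maximum $V$ of $v$, derives by comparison an inequality for $V$ alone, and selects a level that $V$ cannot cross. We apply it to the potential $W$ given by
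\begin{equation*}
\Delta W=u-\bar u,\qquad \partial_tW=u^m\gamma(v),
\end{equation*}
where $\bar u$ is the mean of $u$. This is a form of the identity of \cite{FuJi2020}. Potentials that increase in time are also used in \cite{BDD2025,FMT2020}.

Suppose that $\gamma$ is non-increasing. Then $W$ is bounded on bounded time intervals. It follows that each dyadic time scale contributes a bounded amount to Duhamel's formula for $v$. Moreover,
\begin{equation*}
u\le K+\tfrac12\,\partial_tW\qquad\text{for}\qquad K=\big(2/\gamma(V)\big)^{1/(m-1)},
\end{equation*}
and this allows us to sum all scales below $1/K$ at once. (For $m=1$, a related estimate is available when $\gamma$ is large, as in \cite{JiLa2024}.) Counting the remaining scales gives $V\le C(1+|\log\gamma(V)|)$, which is enough for subexponential decay. For exponential decay the constant $C$ has to be made small, and this is the main difficulty. At a given scale, the cells are either too fast to contribute much, or so slow that a contribution uses up part of the oscillation of $W$. The only other possibility is that $\gamma$ drops steeply at the relevant level, and this cannot happen often.

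Section~\ref{sec2} contains the estimates on $W$. In Section~\ref{sec3} we bound $v$ in the three cases and prove Theorems~\ref{thm1} and~\ref{thm2} and Corollary~\ref{cor3}. The passage from bounds on $v$ to bounds on $u$ is carried out in Section~\ref{sec4}, and Theorem~\ref{thm4} is proved in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

On the state space $(0,\infty)^2$, \eqref{ks} is a normally parabolic system with a triangular diffusion matrix. Amann's theory \cite[Theorems~14.4, 14.6 and~15.5]{Aman1993} therefore gives the following.

\begin{proposition}\label{prop2.1}
Assume \eqref{A0}, and let $u^{in},v^{in}\in W^{1,\infty}(\Omega)$ be positive on $\bar\Omega$. Then \eqref{ks} has a unique maximal positive solution
\begin{equation*}
u,v\in C\big([0,\Tm),W^{1,N+1}(\Omega)\big)\cap C^{1,2}\big((0,\Tm)\times\bar\Omega\big).
\end{equation*}
If $\Tm<\infty$, then the range of $(u,v)$ is not contained in a compact subset of $(0,\infty)^2$.
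\end{proposition}

Let $P_\theta=e^{\theta\Delta}$ be the Neumann heat semigroup and $G_\theta$ its kernel. We write $\hat\theta:=\min\{\theta,1\}$. For $\theta\in(0,1]$ and $x,y\in\bar\Omega$ we have the Gaussian bounds \cite{ChKa2015,EiIv1970}
\begin{equation}\label{gauss}
\begin{split}
G_\theta(x,y)&\ge C^{-1}\theta^{-N/2}e^{-C|x-y|^2/\theta},\\
\big(G_\theta+\theta^{1/2}|\nabla_xG_\theta|+\theta|\Delta_xG_\theta|\big)(x,y)&\le C\theta^{-N/2}e^{-|x-y|^2/(C\theta)}.
\end{split}
\end{equation}
Together with $P_\theta1=1$, they imply for $\theta>0$ and $p\in[1,\infty]$ that
\begin{equation}\label{semi}
\begin{split}
\|P_\theta z\|_\infty+\hat\theta^{1/2}\|\nabla P_\theta z\|_\infty+\hat\theta\|\Delta P_\theta z\|_\infty&\le C\hat\theta^{-N/(2p)}\|z\|_p,\\
\|\nabla P_\theta z\|_\infty&\le C\|z\|_{W^{1,\infty}}.
\end{split}
\end{equation}

We shall often use the following fact. If $z\in C^2(\bar\Omega)$ has a local maximum at $x\in\bar\Omega$, and $\nabla z(x)\cdot\mathbf{n}\le0$ in case $x\in\partial\Omega$, then $\Delta z(x)\le0$. Indeed, at a boundary point these conditions force $\nabla z(x)=0$. The Hessian is then non-positive on a half-space of directions, hence on all directions.

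From now on $(u,v)$ is the solution of Proposition~\ref{prop2.1}. Its mass $M=\|u(t)\|_1$ is constant, and $\bar u:=M/|\Omega|$. Unless stated otherwise, positive constants $c$ and $C$ depend only on $\Omega$, $m$, $\gamma$, and an upper bound for
\begin{equation}\label{data}
\|u^{in}\|_\infty+M^{-1}+\|v^{in}\|_{W^{1,\infty}}+\|1/v^{in}\|_\infty.
\end{equation}
Duhamel's formula reads
\begin{equation}\label{duh}
v(t)=e^{-\theta}P_\theta v(t-\theta)+\int_0^\theta e^{-\sigma}P_\sigma u(t-\sigma)\,d\sigma,\qquad 0\le\theta\le t<\Tm.
\end{equation}
Take $\theta=\hat t$. By \eqref{gauss}, \eqref{semi}, and $\|v(t)\|_1\le\max\{M,\|v^{in}\|_1\}$, there is a constant $v_*>0$ such that
\begin{equation}\label{vlow}
v(t)\ge v_*,\qquad P_{\hat t}\,v(t-\hat t)\le C,\qquad t\in[0,\Tm).
\end{equation}
For $T\in[0,\Tm)$ and $s\ge v_*$ we put
\begin{gather*}
V(T):=\max_{[0,T]\times\bar\Omega}v,\qquad \gamma_\flat(s):=\min_{[v_*,s]}\gamma,\qquad \gamma^\sharp(s):=\max_{[v_*,s]}\gamma,\\
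Q(s):=\gamma^\sharp(s)/\gamma_\flat(s),\qquad L(s):=1+\log Q(s).
\end{gather*}
The function $V$ is continuous. Hence, if $V$ omits a value $s_*>\|v^{in}\|_\infty$ on an interval starting at $0$, then $V<s_*$ on that interval.

Set $\varphi:=u^m\gamma(v)$. Let $W(t)$ be the solution of $\Delta W(t)=u(t)-\bar u$, $\nabla W(t)\cdot\mathbf{n}=0$, whose mean is $\int_0^t\bar\varphi$. By \eqref{ks1} and Schauder theory, $W\in C^{1,2}([0,\Tm)\times\bar\Omega)$ and
\begin{equation}\label{key}
\partial_tW=\varphi=\gamma(v)(\Delta W+\bar u)^m\ge0,\qquad \osc W(0)\le C.
\end{equation}
At each fixed time we also have
\begin{equation}\label{pot}
P_\theta W-W=\int_0^\theta P_\sigma u\,d\sigma-\bar u\theta.
\end{equation}
Finally, we define $\Theta(t):=\max_{\bar\Omega}W(t)$ and
\begin{equation*}
\omega(T):=1+\sup\Big\{\Theta(t)-\min_{\bar\Omega}W(s)\ :\ 0\le s\le t\le T,\ t-s\le1\Big\}.
\end{equation*}

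\begin{lemma}\label{lem2.2}
Let $T\in(0,\Tm)$, $V=V(T)$, and $\kappa:=\bar u^m\gamma^\sharp(V)$. For $0\le s\le t\le T$,
\begin{equation}\label{Theta}
\Theta(t)\le\Theta(s)+\kappa(t-s),
\end{equation}
and
\begin{equation}\label{osc}
\osc W(t)\le\Psi:=\begin{cases}CL(V),&N=2,\\ CQ(V)^{(N-2)/(mN)},&N\ge3.\end{cases}
\end{equation}
In particular, $\omega(T)\le C+\kappa T$ and $\omega(T)\le1+\kappa+\Psi$.
\end{lemma}

\begin{proof}
At a spatial maximum of $W$ we have $u\le\bar u$, so $\partial_tW\le\kappa$ there. This gives \eqref{Theta}.

The elliptic estimate $\|W-\bar W\|_1\le C\|u-\bar u\|_1$ and \eqref{semi} give $|P_1W-\bar W|\le C$. By \eqref{pot}, $W\le P_1W+\bar u$. Also by \eqref{pot}, $P_\theta W\ge P_1W-\int_\theta^1P_\sigma u\,d\sigma$ for $\theta\le1$. Therefore, at each time,
\begin{equation}\label{H}
\Theta-P_\theta W\le CH(\theta),\qquad H(\theta):=1+\int_{\hat\theta}^1\sigma^{-N/2}\,d\sigma,\qquad\theta>0.
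\end{equation}
Write $Q=Q(V)$ and $\gamma^\sharp=\gamma^\sharp(V)$. Since $y^m\ge y-1$ for $y\ge0$,
\begin{equation*}
\partial_tW\ge\gamma^\sharp\big(Q^{-1/m}u\big)^m\ge\gamma^\sharp\big(Q^{-1/m}\Delta W-1\big)\quad\text{in }(0,T]\times\Omega.
\end{equation*}
Let $h>0$ and $t'=t-h/\gamma^\sharp$. If $t'\ge0$, comparison gives $W(t)\ge P_{hQ^{-1/m}}W(t')-h$. Then \eqref{Theta} and \eqref{H} yield
\begin{equation*}
\osc W(t)\le Ch+CH\big(hQ^{-1/m}\big).
\end{equation*}
If $t'<0$, the same bound follows from \eqref{key} and \eqref{Theta}. We obtain \eqref{osc} with $h=Q^{(N-2)/(mN)}$.
\end{proof}

The next lemma controls the integral in \eqref{duh}.

\begin{lemma}\label{lem2.3}
Let $0\le t\le T<\Tm$, $V=V(T)$, and $\omega=\omega(T)$. For $\theta>0$,
\begin{equation}\label{scale}
P_\theta u(t)\le C\omega/\hat\theta,\qquad \int_0^1P_\sigma u(t)\,d\sigma\le\omega+\bar u.
\end{equation}
For $0\le\theta'\le\theta\le\hat t$,
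\begin{equation}\label{phi}
\int_{\theta'}^{\theta}P_\sigma\varphi(t-\sigma)\,d\sigma\le\omega+\int_{\theta'}^{\theta}P_\sigma u(t-\sigma)\,d\sigma.
\end{equation}
If $\theta\le\hat t$ and $K>0$ satisfies $2K^{1-m}\le\gamma_\flat(V)$, then
\begin{equation}\label{J}
J(t,\theta):=\int_0^\theta P_\sigma u(t-\sigma)\,d\sigma\le2K\theta+\frac{2K^{1-m}}{\gamma_\flat(V)}\,\omega.
\end{equation}
\end{lemma}

\begin{proof}
We have $P_\theta u=\bar u+\Delta P_\theta(W-\min W)$, so \eqref{scale} follows from \eqref{semi} and \eqref{pot}. The function $\sigma\mapsto P_\sigma W(t-\sigma)$ varies by at most $\omega$ on $[0,\hat t]$, and its derivative is $P_\sigma(u-\bar u-\varphi)(t-\sigma)$. This proves \eqref{phi}. Finally,
\begin{equation}\label{young}
u\le K+K^{1-m}u^m,
\end{equation}
and $u^m\le\varphi/\gamma_\flat(V)$. Hence \eqref{phi} gives $J\le K\theta+K^{1-m}(J+\omega)/\gamma_\flat(V)$, and \eqref{J} follows.
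\end{proof}

It will be enough to bound $v$, thanks to the following result, which is proved in Section~\ref{sec4}.

\begin{proposition}\label{prop2.4}
If $T\in(0,\Tm)$ and $V(T)\le V_0$, then
\begin{equation*}
\sup_{t\in[0,T]}\big(\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}}\big)+\frac1{1+T}\int_0^T\|\nabla u^m\|_2^2\,dt\le C(V_0),
\end{equation*}
where $C(V_0)$ is independent of $T$. If $V$ is bounded on $[0,\Tm)$, then $\Tm=\infty$.
\end{proposition}

\section{Global existence and boundedness}\label{sec3}

\subsection{Upper bound on $v$: non-decreasing motilities}

A bounded non-decreasing motility satisfies (b) and \eqref{Ak} with $k=0$, so only unbounded ones are considered here.

\begin{proposition}\label{prop3.1}
If $\gamma$ is non-decreasing and $\gamma(s)\to\infty$ as $s\to\infty$, then $V\le C$ on $[0,\Tm)$.
\end{proposition}

\begin{proof}
Fix $K>0$ with $\eps:=K^{1-m}\le\gamma(v_*)/2$, and set
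\begin{equation*}
\Gamma(s):=\int_{v_*}^s(\gamma(\sigma)-\eps)\,d\sigma,\qquad Z:=\Gamma(v)-\eps W.
\end{equation*}
On $[v_*,\infty)$, $\Gamma$ is convex and $\Gamma'\ge\gamma/2$. By \eqref{ks2}, \eqref{key}, and \eqref{young},
\begin{equation}\label{Z}
\partial_tZ-\Delta Z\le(\gamma(v)-\eps)(u-v)-\eps(\varphi-u+\bar u)\le\gamma(v)\Big(K-\frac v2\Big).
\end{equation}

For large $j$, choose $s_j>v_*$ with $\gamma(s_j)=2^j$, and let $\alpha:=(m-1)/(2m)$. Since $s_j\to\infty$ and $\sum2^{-j\alpha}<\infty$, there are arbitrarily large $j$ with $s_{j+1}-s_j\ge2^{-j\alpha}$. Take such a $j$ and suppose that $V(T)=s_{j+1}$ for some $T>0$.

Let $(t_1,x_1)$ maximize $Z+\eps\Theta=\Gamma(v)+\eps(\Theta-W)$ on $[0,T]\times\bar\Omega$, and put $s':=v(t_1,x_1)$. By \eqref{osc}, $\Gamma(s_{j+1})\le\Gamma(s')+C2^{j/m}$. On the other hand, $\Gamma(s_{j+1})-\Gamma(s_j)\ge2^{j(1-\alpha)-1}$ and $1-\alpha>1/m$. Thus $s'>s_j$ if $j$ is large, and then $\gamma(s')\ge2^j$.

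If $t_1=0$, then $s'\le\|v^{in}\|_\infty$. If $t_1>0$, then at $(t_1,x_1)$ we have $\Delta Z\le0$ and, by \eqref{Theta}, $\partial_tZ\ge-\eps\bar u^m2^{j+1}$. In that case \eqref{Z} gives $s'\le2K+4\eps\bar u^m$. Both conclusions contradict $s'>s_j$ for large $j$. So $V$ omits the value $s_{j+1}$ for a suitable $j$.
\end{proof}

\subsection{Upper bound on $v$: subexponential decay}

In this subsection and the next, $\gamma$ is bounded on $[v_*,\infty)$. Hence $\kappa\le C$ in Lemma~\ref{lem2.2}, and
\begin{equation}\label{omT}
\omega(T)\le C(1+T).
\end{equation}
Given $T\in(0,\Tm)$ and $V=V(T)$, we set $\delta:=\min\{1,(\gamma_\flat(V)/2)^{1/(m-1)}\}$. Then \eqref{J} with $K=1/\delta$ shows that
\begin{equation}\label{delta}
J(t,\theta)\le2+\omega(T)\quad\text{for }\theta\le\min\{t,\delta\},\ t\le T,\qquad\text{and}\qquad|\log\delta|\le CL(V).
\end{equation}

\begin{proposition}\label{prop3.2}
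Assume (b). For each $T_0>0$, $V\le C(T_0)$ on $[0,T_0]\cap[0,\Tm)$. If moreover $N=2$, or if \eqref{Ak} holds, then $V\le C$ on $[0,\Tm)$.
\end{proposition}

\begin{proof}
We use \eqref{duh} with $\theta=\hat t$ and split the integral at $\delta$. By \eqref{semi}, \eqref{vlow}, \eqref{scale}, and \eqref{delta}, with $\omega=\omega(T)$,
\begin{equation}\label{main}
V\le C\omega+C\int_\delta^1\min\Big\{\frac\omega\sigma,\sigma^{-N/2}\Big\}\,d\sigma\le C\omega L(V).
\end{equation}
Assumption (b) implies $L(s)=o(s)$ as $s\to\infty$. By \eqref{omT} and \eqref{main}, $V$ omits all large values on $[0,T_0]$, which proves the first claim.

If $N=2$, then $\omega\le CL(V)$ by Lemma~\ref{lem2.2}, and the first inequality in \eqref{main} gives $V\le CL(V)$. If \eqref{Ak} holds, then $Q(s)\le C(1+s)^k$, and Lemma~\ref{lem2.2} and \eqref{main} give
\begin{equation*}
V\le C(1+V)^{k(N-2)/(mN)}\log(2+V).
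\end{equation*}
In both cases the right-hand side is $o(V)$ and the constant does not depend on $T$.
\end{proof}

\subsection{Upper bound on $v$: exponential decay}

For non-increasing motilities, \eqref{main} can be improved as follows.

\begin{proposition}\label{prop3.3}
Let $\gamma$ be non-increasing. For all $\eps>0$ and $\omega_0\ge1$ there is $C(\eps,\omega_0)$ such that
\begin{equation*}
V(T)\le\eps L(V(T))+C(\eps,\omega_0)\quad\text{whenever }T\in(0,\Tm)\text{ and }\omega(T)\le\omega_0.
\end{equation*}
\end{proposition}

Throughout this subsection, constants may also depend on $\omega_0$. Any dependence on further parameters is indicated. Write $V=V(T)$ and choose $(t_0,x_0)\in[0,T]\times\bar\Omega$ with $v(t_0,x_0)=V$. We may assume $t_0>0$. Put $B_r:=\{x\in\bar\Omega:|x-x_0|\le r\}$ and
\begin{equation*}
\tilde\gamma(s):=\gamma\big(\min\{\max\{s,v_*\},V\}\big),\qquad s\in\mathbb{R}.
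\end{equation*}
Then $\tilde\gamma$ is non-increasing, and $\tilde\gamma(v)=\gamma(v)$ up to time $T$.

By \eqref{gauss}, there is $\Lambda\ge1$ such that, for $3\Lambda\theta\le1$,
\begin{align}
G_\sigma(x_0,y)&\le Ce^{-|x_0-y|^2/(\Lambda\theta)}G_s(x,y)&&\text{if }\sigma\in[\theta,2\theta],\ s\in[\Lambda\theta,2\Lambda\theta],\ x\in B_{\sqrt\theta},\label{G1}\\
G_\sigma(x,y)&\le CG_{\Lambda\theta}(x,y)&&\text{if }\sigma\le3\theta,\ |x-y|^2\ge\theta.\label{G2}
\end{align}
We call $\theta$ \emph{admissible} if $0<3\Lambda\theta\le\hat t_0$. Define
\begin{equation*}
b(\theta):=e^{-\theta}\big[P_\theta v(t_0-\theta)\big](x_0),\qquad I(\theta):=\int_\theta^{2\theta}\big[P_\sigma u(t_0-\sigma)\big](x_0)\,d\sigma.
\end{equation*}
By \eqref{duh} and \eqref{scale}, $b(0)=V$ and $0\le-b'(\theta)\le C/\theta$ on $(0,\hat t_0]$. For admissible $\theta$ we also have
\begin{equation}\label{C0}
0\le b(\theta)-b(2\theta)\le I(\theta)\le C_0.
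\end{equation}
We first show that, at the scale $\theta$, the signal is essentially equal to $b(\theta)$.

\begin{lemma}\label{lem3.4}
Let $\theta$ be admissible. On $[t_0-2\theta,t_0]\times\bar\Omega$ we can write $v=v_1+v_2$ with $v_2\ge0$, in such a way that for all $R\ge1$
\begin{gather}
|v_1-b(\theta)|\le C_1R\quad\text{on }[t_0-2\theta,t_0]\times B_{R\sqrt\theta},\label{v1}\\
\int_{t_0-2\theta}^{t_0}\int_{B_{R\sqrt\theta}}u\,v_2\le C(R)\,\theta^{N/2}.\label{v2}
\end{gather}
\end{lemma}

\begin{proof}
Let $t_1:=t_0-3\theta$ and $v_1(t):=e^{-(t-t_1)}P_{t-t_1}v(t_1)$. By \eqref{duh},
\begin{equation*}
v_1(t)=e^{-t}P_tv^{in}+\int_{t-t_1}^te^{-\sigma}P_\sigma u(t-\sigma)\,d\sigma,\qquad 0\le v_2(t)\le\int_{t_1}^tP_{t-s}u(s)\,ds.
\end{equation*}
By \eqref{semi} and \eqref{scale}, $|\nabla P_\sigma u|\le C\hat\sigma^{-3/2}$ and $|(\Delta-1)P_\sigma u|\le C\hat\sigma^{-2}$. Since $t\ge t-t_1\ge\theta$, we get $|\nabla v_1|\le C\theta^{-1/2}$ and $|\partial_tv_1|=|(\Delta-1)v_1|\le C/\theta$. As $v_1(t_0,x_0)=b(3\theta)$ and $|b(3\theta)-b(\theta)|\le C$, \eqref{v1} follows.

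Next let $f:=u\mathbf{1}_{B_{(R+1)\sqrt\theta}}$. By \eqref{gauss} and \eqref{scale}, $\|f(t)\|_1\le C(R)\theta^{N/2-1}$. By \eqref{G2} and \eqref{scale},
\begin{equation*}
v_2(t)\le C+\int_{t_1}^tP_{t-s}f(s)\,ds\quad\text{on }B_{R\sqrt\theta}.
\end{equation*}
The operator $P_\sigma$ is symmetric and non-negative on $L^2(\Omega)$, so
\begin{equation*}
2\langle f(t),P_\sigma f(s)\rangle\le\langle f(t),P_\sigma f(t)\rangle+\langle f(s),P_\sigma f(s)\rangle.
\end{equation*}
Using $0\le f\le u$ and the second bound in \eqref{scale}, we find
\begin{equation*}
\int_{t_1}^{t_0}\!\int_{t_1}^t\langle f(t),P_{t-s}f(s)\rangle\,ds\,dt\le\int_{t_1}^{t_0}\Big\langle f(t),\int_0^{3\theta}P_\sigma u(t)\,d\sigma\Big\rangle\,dt\le C(R)\,\theta^{N/2}.
\end{equation*}
This proves \eqref{v2}.
\end{proof}

A scale at which the motility is large contributes little.

\begin{lemma}\label{lem3.5}
For each $\eps\in(0,1)$ there is $\lambda=\lambda(\eps)>0$ such that $I(\theta)\le C\eps$ for every admissible $\theta$ with $\tilde\gamma(b(\theta)+\lambda)\ge\eps^{-m}\theta^{m-1}$.
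\end{lemma}

\begin{proof}
We view $I(\theta)$ as an integral of $u$ against the kernel $G$, and split the domain into three parts. By \eqref{G1} and \eqref{scale}, the complement of $B_{R\sqrt\theta}$ contributes at most $Ce^{-R^2/\Lambda}$. We fix $R=R(\eps)$ so that this is at most $\eps$. By \eqref{gauss} and \eqref{v2}, the part of $B_{R\sqrt\theta}$ where $v_2>\lambda_0$ contributes at most $C(R)/\lambda_0$. We fix $\lambda_0=\lambda_0(\eps)$ so that this is at most $\eps$.

On the remaining part, $v\le b(\theta)+\lambda$ with $\lambda:=C_1R+\lambda_0$. There, \eqref{young} with $K=\eps/\theta$ gives
\begin{equation*}
u\le\frac\eps\theta+\frac{\eps^{1-m}\theta^{m-1}}{\tilde\gamma(b(\theta)+\lambda)}\,\varphi\le\frac\eps\theta+\eps\varphi.
\end{equation*}
By \eqref{phi} and \eqref{C0}, this part contributes at most $\eps(1+\omega_0+C_0)$.
\end{proof}

A scale at which the motility is moderate can contribute only by lowering the non-decreasing function
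\begin{equation*}
\mathcal{W}(r):=\max_{B_r}W(t_0,\cdot),\qquad r\ge0.
\end{equation*}
The proof is in the spirit of the reduction of oscillation in \cite{BDD2025}, but it needs no lower bound on the diffusivity.

\begin{lemma}\label{lem3.6}
For $\eps\in(0,1)$ and $A\ge1$ there are $R\ge1$, $\eta>0$, and $\theta_*\in(0,1/(3\Lambda)]$, depending on $\eps$ and $A$, with the following property. If $\theta\le\theta_*$ is admissible, $\tilde\gamma(b(\theta)-C_1)\le A\theta^{m-1}$, and $I(\theta)\ge\eps$, then
\begin{equation*}
\mathcal{W}\big(\sqrt\theta/2\big)\le\mathcal{W}\big(R\sqrt\theta\big)-\eta.
\end{equation*}
\end{lemma}

\begin{proof}
Write $\mathcal{W}_0:=\mathcal{W}(R\sqrt\theta)$, with $R$ to be chosen. Since $W$ is non-decreasing in time, $W\le\mathcal{W}_0$ on $[0,t_0]\times B_{R\sqrt\theta}$, and $W\le\mathcal{W}_0+\omega_0$ on $[0,t_0]\times\bar\Omega$.

\emph{Step 1.} There is $\sigma\in[\theta,2\theta]$ such that $[P_\sigma u(t_2)](x_0)\ge\eps/\theta$, where $t_2:=t_0-\sigma$. By \eqref{G1}, $P_su(t_2)\ge c\eps/\theta$ on $B_{\sqrt\theta}$ for $s\in[\Lambda\theta,2\Lambda\theta]$. Hence \eqref{pot} and \eqref{gauss} give, on $B_{\sqrt\theta}$,
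\begin{equation*}
W(t_2)\le P_{2\Lambda\theta}W(t_2)-c\eps+C\theta\le\mathcal{W}_0+Ce^{-R^2/C}-c\eps+C\theta.
\end{equation*}
Taking $R$ large and $\theta_*$ small, we find $c_1\in(0,1)$ such that
\begin{equation}\label{drop}
W(t_2)\le\mathcal{W}_0-c_1\eps\quad\text{on }B_{\sqrt\theta}.
\end{equation}

\emph{Step 2.} The exterior ball condition provides $r_e>0$, depending only on $\Omega$, such that $2(x-x_0)\cdot\mathbf{n}(x)\ge-|x-x_0|^2/r_e$ on $\partial\Omega$. Fix $\rho\in C^2(\bar\Omega)$ with $1\le\rho\le2$ and $\nabla\rho\cdot\mathbf{n}\ge2/r_e$ on $\partial\Omega$. Put
\begin{equation*}
\xi(x):=\frac{\rho(x)|x-x_0|^2}{\theta},\qquad D:=\{x\in\bar\Omega:\xi(x)\le1\}\subset B_{\sqrt\theta},\qquad\zeta:=(1-\xi)^2.
\end{equation*}
Then $\nabla\xi\cdot\mathbf{n}\ge0$ on $\partial\Omega$ and $|\Delta\xi|\le C/\theta$. If $\theta_*$ is small, we also have $|\nabla\xi|^2\ge\xi/\theta$ on $D$. Consequently, $\nabla\zeta\cdot\mathbf{n}\le0$ on $D\cap\partial\Omega$, and
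\begin{equation*}
\theta\Delta\zeta\ge2\xi-C(1-\xi)\ge-C_2\zeta\quad\text{on }D.
\end{equation*}
Let $\beta:=2A(C_2+\bar u)^m$ and $y(t):=c_1\eps e^{-\beta(t-t_2)/\theta}$, and define
\begin{equation*}
S(t,x):=\mathcal{W}_0-y(t)\zeta(x)+\beta(t-t_2)\quad\text{on }[t_2,t_0]\times D.
\end{equation*}
On this set $\gamma(v)\le A\theta^{m-1}$ by \eqref{v1}, and $y\zeta\le1$. Therefore
\begin{equation*}
\gamma(v)(\Delta S+\bar u)_+^m\le A\theta^{m-1}\Big(\frac{C_2y\zeta}\theta+\bar u\Big)^m\le\frac\beta2\Big(\frac{y\zeta}\theta+1\Big)<\partial_tS.
\end{equation*}
Moreover, $\nabla S\cdot\mathbf{n}\ge0$ on $D\cap\partial\Omega$, and $W\le S$ both where $\xi=1$ and, by \eqref{drop}, at $t=t_2$. At a positive maximum of $W-S$ we would thus have $\Delta W\le\Delta S$ and $\partial_tW\ge\partial_tS$, which contradicts \eqref{key}. Hence $W\le S$.

On $B_{\sqrt\theta/2}$ we have $\xi\le1/2$, so that
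\begin{equation*}
\mathcal{W}\big(\sqrt\theta/2\big)\le\mathcal{W}_0-\tfrac14c_1\eps e^{-2\beta}+2\beta\theta.
\end{equation*}
The claim follows with $\eta:=c_1\eps e^{-2\beta}/8$, after decreasing $\theta_*$ once more.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop3.3}]
Fix $\eps\in(0,1)$ and take $\lambda$ from Lemma~\ref{lem3.5}. Define $A$ by
\begin{equation}\label{Adef}
\log(A\eps^m)=(C_0+C_1+\lambda)/\eps,
\end{equation}
and take $R$, $\eta$, $\theta_*$ from Lemma~\ref{lem3.6}. Let $\theta_j:=2^j\min\{\delta,\theta_*\hat t_0\}$, and let $n\ge0$ be the largest integer with $\theta_n\le\theta_*\hat t_0$. Then $\theta_0,\dots,\theta_n$ are admissible, and $n\le CL(V)$ by \eqref{delta}.

Put $b_j:=b(\theta_j)$. By \eqref{duh} and \eqref{delta}, $V-b_0\le2+\omega_0$. By \eqref{vlow}, $b_n\le b(\hat t_0)+C\log(2/\theta_*)\le C(\eps)$. Hence
\begin{equation}\label{sum}
V\le C(\eps)+\sum_{j=0}^{n-1}(b_j-b_{j+1}).
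\end{equation}
Each index $j$ belongs to at least one of the following three classes.

\emph{Class 1: $I(\theta_j)<\eps$ or $\tilde\gamma(b_j+\lambda)\ge\eps^{-m}\theta_j^{m-1}$.} By \eqref{C0} and Lemma~\ref{lem3.5}, these indices contribute at most $C\eps n\le C\eps L(V)$ to \eqref{sum}.

\emph{Class 2: $I(\theta_j)\ge\eps$ and $\tilde\gamma(b_j-C_1)\le A\theta_j^{m-1}$.} By Lemma~\ref{lem3.6}, $\mathcal{W}$ increases by at least $\eta$ on $[\sqrt{\theta_j}/2,R\sqrt{\theta_j}]$. No point lies in more than $2\log_2(2R)+1$ of these intervals, and the total increase of $\mathcal{W}$ is at most $\omega_0$. So this class has at most $C(\eps)$ elements, and by \eqref{C0} it contributes at most $C(\eps)$.

\emph{Class 3: $\tilde\gamma(b_j+\lambda)<\eps^{-m}\theta_j^{m-1}$ and $\tilde\gamma(b_j-C_1)>A\theta_j^{m-1}$.} The function $\ell:=-\log\tilde\gamma$ is non-decreasing on $\mathbb{R}$, with total increase $\log Q(V)$. For $s\in(b_{j+1},b_j)$, \eqref{C0} gives
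\begin{equation*}
\ell(s+C_0+\lambda)-\ell(s-C_1)\ge\ell(b_j+\lambda)-\ell(b_j-C_1)\ge\log(A\eps^m).
\end{equation*}
The intervals $(b_{j+1},b_j)$ are disjoint. By \eqref{Adef}, the contribution of this class is therefore at most
\begin{equation*}
\frac1{\log(A\eps^m)}\int_{\mathbb{R}}\big(\ell(s+C_0+\lambda)-\ell(s-C_1)\big)\,ds=\eps\log Q(V).
\end{equation*}

Altogether $V\le C\eps L(V)+C(\eps)$, where $C$ does not depend on $\eps$. It remains to rename $\eps$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
In cases (a) and (b), both theorems follow from Propositions~\ref{prop2.4}, \ref{prop3.1}, and~\ref{prop3.2}. In case (c), there is a sequence $s_j\to\infty$ with $L(s_j)\le2\chi s_j$. Fix $T_0>0$ and apply Proposition~\ref{prop3.3} with $\eps=1/(4\chi)$ and $\omega_0=C(1+T_0)$ from \eqref{omT}. It shows that, for $j$ large, $V$ omits the value $s_j$ on $[0,T_0]\cap[0,\Tm)$. Hence $V\le C(T_0)$ there, and $\Tm=\infty$ by Proposition~\ref{prop2.4}.
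\end{proof}

\subsection{Weak solutions}

\begin{proof}[Proof of Corollary~\ref{cor3}]
For $j\ge1$, let $(u_j,v_j)$ be the global classical solution with data $(u^{in}+1/j,v^{in})$. The quantity \eqref{data} is bounded independently of $j$, so \eqref{vlow} and the bounds of Proposition~\ref{prop2.4} are uniform in $j$ on each interval $[0,T]$. Under the assumptions of Theorem~\ref{thm2}, so is \eqref{ub}. The equations then bound $\partial_tu_j$ and $\partial_tv_j$ in $L^2((0,T),H^1(\Omega)')$.

By the Aubin--Lions lemma and a diagonal argument, there is a subsequence such that, for every $T$, $v_j\to v$ uniformly on $[0,T]\times\bar\Omega$, and $u_j\to u$ in $C([0,T],H^1(\Omega)')$ and weakly-$*$ in $L^\infty((0,T)\times\Omega)$. Since $(u_j^m)$ is bounded in $L^2((0,T),H^1(\Omega))$,
\begin{equation*}
\int_0^T\!\!\int_\Omega|u_j-u|^{m+1}\le\int_0^T\!\!\int_\Omega(u_j-u)(u_j^m-u^m)\longrightarrow0.
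\end{equation*}
Thus $u_j^m\gamma(v_j)\rightharpoonup u^m\gamma(v)$ in $L^2((0,T),H^1(\Omega))$, and we may pass to the limit in the weak formulations.
\end{proof}

\section{Upper and lower bounds on $u$}\label{sec4}

\begin{proof}[Proof of Proposition~\ref{prop2.4}]
Constants may now depend on $V_0$, but not on $T$. On $[0,T]$ we have $\gamma(v)\ge c$ and $|\gamma'(v)|\le C$. By Lemma~\ref{lem2.2}, $\omega(T)\le\omega_0$ for a constant $\omega_0$.

Let $p\ge2$ or $p\le-1$, and set $\zeta_p:=u^{(p+m-1)/2}$. We multiply \eqref{ks1} by $pu^{p-1}$ and use Young's inequality, together with $p(p-1)\ge p^2/2$ and $|p+m-1|\le m|p|$. This gives
\begin{equation}\label{en}
\frac d{dt}\int_\Omega u^p+c\|\nabla\zeta_p\|_2^2\le Cp^2\int_\Omega\zeta_p^2|\nabla v|^2,
\end{equation}
with $c$ and $C$ independent of $p$.

\emph{Step 1: gain of integrability.} The function $Y:=\omega_0+\Theta-W$ takes values in $[\omega_0,2\omega_0]$ and satisfies $-\Delta Y=u-\bar u$. Testing this equation with $\zeta^2/Y$ gives $\int_\Omega(u-\bar u)\zeta^2/Y\le\|\nabla\zeta\|_2^2$. Hence
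\begin{equation*}
\int_\Omega u\zeta^2\le2\omega_0\|\nabla\zeta\|_2^2+2\bar u\|\zeta\|_2^2,\qquad\zeta\in H^1(\Omega).
\end{equation*}
A similar inequality is used in \cite{BDD2026}. Let $p\ge2$ and $q:=p+m$, and take $\zeta=\zeta_p$. From \eqref{en} and Young's inequality we obtain
\begin{equation}\label{en2}
\frac d{dt}\|u\|_p^p+\|u\|_p^p+c(p)\|u\|_q^q\le C(p)\big(1+\|\nabla v\|_{2q}^{2q}\big).
\end{equation}

\emph{Step 2: $L^p$-bounds.} For small $h\in(0,1)$, define
\begin{equation*}
z(t):=\int_0^te^{-\sigma}P_\sigma u(t-\sigma)\,d\sigma,\qquad z_h(t):=\int_0^{\min\{t,h\}}e^{-\sigma}P_\sigma u(t-\sigma)\,d\sigma.
\end{equation*}
By \eqref{J} with $K=h^{-1/m}$, we have $0\le z_h\le Ch^{(m-1)/m}$. The difference $z-z_h$ vanishes for $t\le h$ and equals $e^{-h}P_hz(t-h)$ for $t\ge h$. Since $0\le z\le V_0$, this difference is bounded in $W^{2,q}(\Omega)\cap W^{1,\infty}(\Omega)$ by some $C(p,h)$. Recall that $v=e^{-t}P_tv^{in}+z$. The Gagliardo--Nirenberg inequality $\|\nabla z_h\|_{2q}^2\le C(p)\|z_h\|_\infty\|z_h\|_{W^{2,q}}$ therefore yields
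\begin{equation*}
\|\nabla v\|_{2q}^{2q}\le C(p,h)+C(p)h^{q(m-1)/m}\|z\|_{W^{2,q}}^q.
\end{equation*}
The function $e^{t/q}z$ vanishes at $t=0$ and solves $(\partial_t-\Delta+1-1/q)(e^{t/q}z)=e^{t/q}u$. Maximal $L^q$-regularity on the half-line \cite{HiPr1997} gives
\begin{equation*}
\int_0^te^s\|z\|_{W^{2,q}}^q\,ds\le C(p)\int_0^te^s\|u\|_q^q\,ds.
\end{equation*}
We multiply \eqref{en2} by $e^t$ and integrate. If $h=h(p)$ is small enough, the term involving $z$ is absorbed, and $\|u(t)\|_p\le C(p)$ on $[0,T]$.

Taking $p>N$ and using \eqref{semi} and \eqref{duh}, we get $\|\nabla v\|_\infty\le C$. Then \eqref{en} with $p=m+1$ gives the bound on $\nabla u^m$.

\emph{Step 3: upper bound.} We use the iteration of Alikakos \cite{Alik1979}. Nash's inequality
\begin{equation*}
\|\zeta\|_2^2\le\eps\|\nabla\zeta\|_2^2+C\eps^{-N/2}\|\zeta\|_1^2,\qquad\eps\in(0,1),
\end{equation*}
turns \eqref{en} into
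\begin{equation}\label{it}
\frac d{dt}\int_\Omega u^p+\int_\Omega u^{p+m-1}\le C|p|^{N+2}\Big(\int_\Omega u^{(p+m-1)/2}\Big)^2.
\end{equation}
Let $p_0:=m+1$ and $p_{j+1}:=2p_j-m+1$, so that $p_j=2^{j+1}+m-1$. Put
\begin{equation*}
X_j:=(1+\|u^{in}\|_\infty)^{p_j}+\sup_{[0,T]}\int_\Omega u^{p_j}.
\end{equation*}
Since $u^p\le u^{p+m-1}+1$ for $p>0$, \eqref{it} gives $X_{j+1}\le C^{j+1}X_j^2$. Also $X_0\le C$ by Step~2. Hence $X_j\le C^{2^j}$, and $\|u(t)\|_\infty\le C$ on $[0,T]$.

\emph{Step 4: lower bound.} Suppose that $V\le V_0$ on $[0,\Tm)$ and $\Tm<\infty$. Constants may now also depend on $\Tm$ and $\min u^{in}$. As $u^{m-2}\le Cu^{-1}$, \eqref{en} with $p=-1$ and Gronwall's lemma bound $\int_\Omega u^{-1}$. We run the same recursion from $p_0:=-1$, so that $p_j=m-1-2^jm$, and put
\begin{equation*}
X_j:=(1+\|1/u^{in}\|_\infty)^{|p_j|}+\sup_{[0,\Tm)}\int_\Omega u^{p_j}.
\end{equation*}
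Integrating \eqref{it} again gives $X_{j+1}\le C^{j+1}X_j^2$, so $1/u$ is bounded. Then $(u,v)$ stays in a compact subset of $(0,\infty)^2$, which contradicts Proposition~\ref{prop2.1}.
\end{proof}

\section{Infinite time blowup for the exponential motility}\label{sec5}

Once global existence is known, the energy argument of \cite{Wink2010} applies, as it does for $m=1$ in \cite{FuSe2022a}.

\begin{proof}[Proof of Theorem~\ref{thm4}]
Let $\Omega=\{|x|<r_0\}$. Radial data give a radial solution by uniqueness, and it is global by Theorem~\ref{thm1}(c). Since $\log\varphi=m\log u-\chi v$, the functional
\begin{equation*}
\mathcal{F}(u,v):=\int_\Omega\Big(mu\log u-\chi uv+\frac\chi2\big(|\nabla v|^2+v^2\big)\Big)
\end{equation*}
satisfies
\begin{equation*}
\frac d{dt}\mathcal{F}(u,v)=-4\|\nabla\sqrt\varphi\|_2^2-\chi\|\partial_tv\|_2^2.
\end{equation*}

Assume that $v$ is bounded. By Proposition~\ref{prop2.4}, so are $u$ and $\nabla v$, and $\mathcal{F}(u,v)$ is bounded from below. Hence there are $t_j\to\infty$ along which $\nabla\sqrt\varphi$ and $\partial_tv$ tend to $0$ in $L^2(\Omega)$. By \eqref{ks2}, $(v(t_j))$ is bounded in $H^2(\Omega)$. After passing to a subsequence, $v(t_j)$ converges to some $v_\infty$ uniformly and in $H^1(\Omega)$, and $\varphi(t_j)$ converges a.e.\ to a constant. Thus $u(t_j)\to u_\infty=\mu e^{\chi v_\infty/m}$ a.e.\ for some $\mu>0$. The limit is radial and satisfies
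\begin{gather*}
-\Delta v_\infty+v_\infty=u_\infty,\qquad\nabla v_\infty\cdot\mathbf{n}=0,\qquad\|u_\infty\|_1=\|v_\infty\|_1=M,\\
\mathcal{F}(u_\infty,v_\infty)\le\mathcal{F}(u^{in},v^{in}).
\end{gather*}

Integrating the equation over balls gives $|x|^{N-1}|\nabla v_\infty|\le C(M)$, and hence $v_\infty\le C(M)$ on $\partial\Omega$. We now multiply the equation by $x\cdot\nabla v_\infty$. Since $\chi u_\infty\nabla v_\infty=m\nabla u_\infty$, we find
\begin{equation*}
\frac{N-2}2\|\nabla v_\infty\|_2^2+\frac N2\|v_\infty\|_2^2=\frac{mNM}\chi+r_0\int_{\partial\Omega}\Big(\frac{v_\infty^2}2-\frac m\chi u_\infty\Big)\le C(M).
\end{equation*}
As $N\ge3$ and $\int_\Omega u_\infty v_\infty=\|v_\infty\|_{H^1}^2$, it follows that $\mathcal{F}(u^{in},v^{in})\ge-C_*$, where $C_*$ depends only on $\Omega$, $m$, $\chi$, and $M$.

Finally, take a radial function $0\le\phi\in C_c^\infty(\{|x|<1\})$ with unit integral. For small $\eta>0$, put
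\begin{equation*}
u^{in}(x):=\frac M{2|\Omega|}+\frac M{2\eta^N}\phi\Big(\frac x\eta\Big),\qquad v^{in}(x):=1+\eta^{-1/2}\phi\Big(\frac x\eta\Big).
\end{equation*}
Then $\|u^{in}\|_1=M$, the norm $\|v^{in}\|_{H^1}$ stays bounded as $\eta\to0$, and
\begin{equation*}
\mathcal{F}(u^{in},v^{in})\le C|\log\eta|-c\eta^{-1/2}<-C_*
\end{equation*}
for $\eta$ small. For these data $v$ is unbounded, and so is $u$ by \eqref{duh}.
\end{proof}

\end{document}
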